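# Convex deformations and noncrossing hypergraphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** I show that a piecewise Euclidean CAT(0) metric stays CAT(0) when it is decreased by products of differentials of convex functions. Three general facts follow. Subtracting $df^2$ preserves the CAT(0) property whenever $f$ is convex, piecewise affine and 1-Lipschitz. A colored spherical complex stays CAT(1) when the dihedral angles of its nonobtuse chamber are opened. The lattices with CAT(0) orthoscheme complexes are closed under truncation at joins of modular atoms. The last fact applies to every cotransversal matroid, and to the subcomplexes of the noncrossing partition link indexed by noncrossing hypergraphs, which generalize its apartments. The conjecture that the whole link is CAT(1) is not settled here.

## Introduction

Brady and McCammond conjectured that the orthoscheme complex of the noncrossing partition lattice is CAT(0), and they showed that every braid group would then be a CAT(0) group [BM10]. Equivalently, the noncrossing partition link, which McCammond identified with the complex of noncrossing hypertrees [Mc17], should be CAT(1). Published proofs cover polygons with at most seven vertices [BM10, HKS16, Je23], and the general case is open [DR26].

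One difficulty is that few methods rule out short closed geodesics in every dimension. The standard ones treat buildings, modular lattices and modular semilattices [HKS16, CCHO20, Hi21], complexes with no edge shorter than $\pi/2$ [Gr87, Mo88], and spaces glued along convex subsets. This article adds another method. I have not been able to make it prove the conjecture, but it yields several general theorems. The first is an operation on CAT(0) complexes.

**Theorem A (Subtracting a square).** *Let $(X,g)$ be a complete, locally finite, piecewise Euclidean CAT(0) complex. Let $f$ be a convex 1-Lipschitz function that is affine on each cell. Then $g-\tau\,df^2$ is CAT(0) for $0\le\tau<1$. For $\tau=1$, the completed metric quotient is CAT(0).*

The second concerns *colored* complexes. Their vertices have colors in $\{0,\dots,d\}$, and every maximal simplex has one vertex of each color. A spherical $d$-simplex $\sigma$ with colored vertices turns such a complex $K$ into a piecewise spherical complex $K(\sigma)$.

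**Theorem B (Opening angles).** *Let $K$ be a finite colored complex. Let $\sigma$ and $\sigma'$ be spherical simplices whose dihedral angles satisfy $\theta_{ij}\le\theta'_{ij}\le\pi/2$. If $K(\sigma)$ is CAT(1), then so is $K(\sigma')$.*

No local structure is assumed of $K$.

Call a finite graded lattice CAT(0) when its orthoscheme complex is CAT(0). Call an atom $a$ *modular* when joining with $a$ never raises the rank by more than one. If $z$ is a join of modular atoms, the *truncation at $z$* lowers by one the rank of every element above $z$ (Definition 6.1).

**Theorem C (Truncations).** *The truncation of a CAT(0) lattice at a join of modular atoms is CAT(0). In particular, the lattice of flats of every cotransversal matroid is CAT(0), and so is every truncation of a finite projective geometry.*

These lattices are typically far from modular.

The apartments of the noncrossing partition link are indexed by noncrossing trees. More generally, a connected noncrossing hypergraph $H$, which may have cycles, determines a subcomplex $\mathsf{Link}(H)$. Its vertices are the partitions generated by noncrossing partitions of the hyperedges.

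**Theorem D (Noncrossing hypergraphs).** *The complex $\mathsf{Link}(H)$ is CAT(1) if and only if the noncrossing partition link of each hyperedge is CAT(1). In particular, it is CAT(1) whenever each hyperedge has at most seven vertices, however large the polygon is.*

For Euclidean $X$, Theorem A is a statement about convex spacelike polyhedra in Minkowski space. That case is essentially the theorem on polar duals due to Rivin and Hodgson [RH93] and to Charney and Davis [CD95]. The closest result I know for singular spaces is the theorem of Lytchak and Stadler on conformal changes by convex functions [LS19]. For reflection orbifolds, questions like the one answered by Theorem B go back to [Gr87, CD93].

Following a closed geodesic through a family of metrics is an established idea. It appears in [CD95], and the postscript of [PP26] proposes it for braid spaces, together with convex functions. What makes it work here is Lemma 2.1, which bounds the rate at which a short geodesic can shrink by a multiple of the amount by which it is already short.

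### Structure of the article

The first two sections prove a general deformation theorem, and the next two deduce Theorems A and B from it. Section 5 finds convex functions on orthoscheme complexes. The last two sections use them to prove Theorems C and D.

## 1. Links and Short Geodesics

This section fixes terminology and records the known results that are needed.

**Definition 1.1 (Complexes).** A *piecewise Euclidean complex* is a locally finite complex of convex polyhedra, possibly unbounded, with its length metric. The metric is recorded as a positive definite quadratic form $g$ on the tangent space of each cell, and these forms agree on common faces. A function is *piecewise affine* if it is affine on each cell. It is *convex* if its restriction to every local geodesic is convex.

**Definition 1.2 (Links).** Near an interior point of a cell $F$, the complex is an orthogonal product $E_F\times N_F$. Here $E_F$ is the tangent space of $F$, and the *normal cone* $N_F$ is the Euclidean cone over a finite piecewise spherical complex, the *link* of $F$. A *closed geodesic* in a link is a nonconstant periodic local geodesic. It consists of finitely many great circle arcs. It is *short* if its length is less than $2\pi$.

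I use the following facts.

1. A complete piecewise Euclidean complex is CAT(0) if and only if it is simply connected and all of its links are CAT(1). A Euclidean cone is CAT(0) if and only if its base is CAT(1) [BH99, II.3–II.5].
2. A finite piecewise spherical complex whose links are CAT(1) is locally CAT(1). It is CAT(1) if and only if it also has no short closed geodesic [BH99, II.5].
3. In a compact locally CAT(1) space, a short closed geodesic cannot be contracted through loops whose lengths are bounded by a number less than $2\pi$. If a loop cannot be contracted through loops no longer than itself, then there is a closed geodesic no longer than it [Bo95].

**Lemma 1.3 (Nearby metrics).** *Let $L$ and $L'$ be compact and locally CAT(1). Suppose they are identified by a homeomorphism that distorts lengths by a factor of at most $\beta$ in each direction. If $L$ has a closed geodesic $\gamma$ of length $\ell$ with $\beta^2\ell<2\pi$, then $L'$ has a closed geodesic whose length is at most the $L'$-length of $\gamma$.*

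*Proof.* Otherwise $\gamma$ contracts in $L'$ through loops of length at most $\beta\ell$. In $L$ these loops have length at most $\beta^2\ell<2\pi$, contrary to fact 3. ∎

## 2. Convex Deformations

The key estimate replaces the fact that two planar convex bodies have nonnegative mixed area. Call a function of one variable *spherically convex* if it is continuous, satisfies $\phi''+\phi=0$ away from a discrete set of break points, and has a nonnegative jump in $\phi'$ at each break point.

**Lemma 2.1 (Mixed areas).** *Let $\phi$ and $\psi$ be spherically convex with period $\ell<2\pi$. Suppose $\phi^2+\phi'^2\le M^2$ and $\psi^2+\psi'^2\le M^2$. Then*
$$\int_0^\ell(\phi\psi-\phi'\psi')\,ds\ \ge\ -M^2(2\pi-\ell).$$

*Proof.* Translate so that neither $0$ nor $\ell/2$ is a break point, and work on $[-\ell/2,\ell/2]$. Let $s_j$ be the break points there, and let $\mu_j$ and $\nu_j$ be the jumps of $\phi'$ and $\psi'$ at $s_j$.

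Let $\lambda$ be the solution of $\lambda''+\lambda=0$ that agrees with $\phi$ near $0$. Then $\phi(s)-\lambda(s)$ is the sum of the terms $\mu_j\sin|s-s_j|$ over the break points between $0$ and $s$. Since $\ell/2<\pi$, it follows that $\phi\ge\lambda$ on the whole interval. Integration by parts now gives
$$\int(\phi\psi-\phi'\psi')\,ds=\sum_j\nu_j\phi(s_j)\ge\sum_j\nu_j\lambda(s_j).$$

The Wronskian $W=\lambda\psi'-\lambda'\psi$ is piecewise constant, with jump $\nu_j\lambda(s_j)$ at $s_j$. So the last sum equals $W(\ell/2)-W(-\ell/2)$.

The vector $(\psi,\psi')$ has the same value at the two endpoints. The vector $(\lambda,\lambda')$ has length at most $M$ and rotates through the angle $\ell$, so its two endpoint values differ by at most $2M\sin(\ell/2)\le M(2\pi-\ell)$. Hence $|W(\ell/2)-W(-\ell/2)|\le M^2(2\pi-\ell)$. ∎

**Definition 2.2 (Convex deformations).** Let $g_\tau$, for $0\le\tau\le1$, be complete piecewise Euclidean metrics on one complex. Assume they have the same affine structure on each cell and depend smoothly on $\tau$. The family is a *convex deformation* if
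$$\frac{d}{d\tau}g_\tau=-\sum_{i=1}^k df_{i,\tau}\,de_{i,\tau},$$
where the functions $f_{i,\tau}$ and $e_{i,\tau}$ are piecewise affine, continuous in $\tau$, and convex with respect to $g_\tau$.

**Lemma 2.3 (Normal cones).** *A convex deformation induces a convex deformation of each normal cone, by functions that are linear on its cells.*

*Proof.* Identify $N_F$ with the quotient of the tangent cone by $E_F$. This quotient does not depend on $\tau$. Its metric is
$$n_\tau(v)=\min_{w\in E_F}g_\tau(v+w)=g_\tau(v^\tau),$$
where $v^\tau$ is the lift of $v$ that is $g_\tau$-orthogonal to $E_F$.

The derivative of $v^\tau$ with respect to $\tau$ lies in $E_F$. Therefore $\dot n_\tau(v)=\dot g_\tau(v^\tau)$, and $\dot n_\tau$ has the required form, with functions $v\mapsto df_{i,\tau}(v^\tau)$ and $v\mapsto de_{i,\tau}(v^\tau)$.

These functions are convex near the cone point, because local geodesics of the factor $N_F$ are local geodesics of $E_F\times N_F$. They are convex everywhere by homogeneity. ∎

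Fix $F$ and let $L_\tau$ be its link in the metric $g_\tau$. All of the $L_\tau$ are identified with the set of rays in $N_F$.

**Lemma 2.4 (One step).** *There is a constant $C$ with the following two properties.*

1. *The identification of $L_\tau$ with $L_{\tau-h}$ distorts lengths by a factor of at most $1+Ch$.*
2. *If $\gamma$ is a closed geodesic in $L_\tau$ of length $2\pi-\delta$, with $\delta>0$, then its length in $L_{\tau-h}$ is at most $2\pi-\delta+C\delta h+Ch^2$.*

*Proof.* The first assertion holds because there are finitely many cells and the metrics vary smoothly.

For the second, write $\gamma$ as a curve $x(s)$ of $n_\tau$-unit vectors with unit speed. Its length in $L_t$ is
$$\int\frac{\sqrt{n_t(x)\,n_t(x')-n_t(x,x')^2}}{n_t(x)}\,ds .$$
By compactness, the second $t$-derivative of the integrand is bounded independently of $\gamma$, $\tau$ and $t$. At $t=\tau$, the first derivative of the length is
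$$\frac12\int\big(\dot n_\tau(x')-\dot n_\tau(x)\big)\,ds=\frac12\sum_i\int(\phi_i\psi_i-\phi_i'\psi_i')\,ds ,$$
where $\phi_i$ and $\psi_i$ are the functions of Lemma 2.3 evaluated at $x(s)$.

These functions are spherically convex. They are sinusoids on each great circle arc. At a break point $s_0$, the curve $u\mapsto\sqrt{1+u^2}\,x(s_0+\arctan u)$ is a local geodesic of the cone, and convexity along it says that the jumps are nonnegative.

Their slopes are also uniformly bounded. By Lemma 2.1, the derivative of the length is at least $-C\delta$. Taylor's formula completes the proof. ∎

**Theorem 2.5 (Convex deformations).** *If $g_\tau$ is a convex deformation and $g_0$ is CAT(0), then every $g_\tau$ is CAT(0).*

*Proof.* The topology does not change, so by fact 1 it suffices to show that each link $L_\tau$ is CAT(1) for all $\tau$. Induct on the dimension of the link. The links of $L_\tau$ are links of larger cells, so every $L_\tau$ is locally CAT(1).

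Suppose that some $L_{\tau_1}$ has a closed geodesic of length $2\pi-\delta_1$ with $\delta_1>0$. Call the amount by which a closed geodesic falls short of $2\pi$ its *deficit*. Put $\varepsilon=\frac12\delta_1e^{-2C}$. Choose $m$ so large that $h=\tau_1/m$ satisfies
$$h\le\varepsilon,\qquad 2Ch<1,\qquad (1+Ch)^2(2\pi-\varepsilon)<2\pi,\qquad \delta_1(1-2Ch)^m\ge\varepsilon .$$

Suppose $L_\tau$ has a closed geodesic with deficit $\delta\ge\varepsilon$. By Lemmas 1.3 and 2.4, $L_{\tau-h}$ has a closed geodesic with deficit at least
$$\delta-C\delta h-Ch^2\ \ge\ \delta(1-2Ch).$$

Start at $\tau_1$ and apply this step $m$ times. The deficit never drops below $\varepsilon$, so $L_0$ has a short closed geodesic. This contradicts the hypothesis on $g_0$. ∎

## 3. Theorem A: Subtracting a Square

In Theorem A the function is only assumed to be convex for the initial metric. The next lemma shows that this is enough. Let $X$, $g$ and $f$ be as in the theorem, and write $g_\tau=g-\tau\,df^2$. For $\tau<1$ this metric is bi-Lipschitz equivalent to $g$, and hence complete.

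**Lemma 3.1 (Convexity persists).** *The function $f$ is convex with respect to $g_\tau$ for all $0\le\tau<1$.*

*Proof.* Suppose not. Then $f$ has a concave corner at some point $z$ of a local $g_\tau$-geodesic. Choose a short minimizing segment $\gamma:[0,1]\to X$ of this geodesic, with constant speed, such that $\gamma(1/2)=z$ and each half is a straight segment in a cell. Let $x$ and $y$ be its endpoints, and put
$$\Delta=f(y)-f(x),\qquad e=f(z)-\tfrac12\big(f(x)+f(y)\big)>0 .$$

Let $d$ be the distance for $g$. Let $\alpha:[0,1]\to X$ be the $g$-geodesic from $x$ to $y$, and let $p$ be its midpoint. Since $f$ is convex for $g$ and 1-Lipschitz,
$$e\le f(z)-f(p)\le d(z,p).$$

The CAT(0) inequality gives
$$\int g(\gamma')\ \ge\ 2d(x,z)^2+2d(z,y)^2\ \ge\ d(x,y)^2+4d(z,p)^2\ \ge\ d(x,y)^2+4e^2 .$$
Also $\int df(\gamma')^2=\Delta^2+4e^2$. Therefore
$$\int g_\tau(\gamma')\ \ge\ d(x,y)^2-\tau\Delta^2+4(1-\tau)e^2 .$$

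On the other hand, $\int df(\alpha')^2\ge\Delta^2$ by the Cauchy–Schwarz inequality, so
$$\int g_\tau(\alpha')\le d(x,y)^2-\tau\Delta^2 .$$
Thus $\alpha$ has less $g_\tau$-energy than the minimizing geodesic $\gamma$, which is impossible. ∎

*Proof of Theorem A.* By Lemma 3.1, the family $g_\tau$ is a convex deformation on each interval $[0,\tau_1]$ with $\tau_1<1$. Theorem 2.5 shows that these metrics are CAT(0).

Each distance $d_\tau$ is an infimum of lengths of piecewise linear paths, and these lengths decrease as $\tau\to1$. So the distances $d_\tau$ decrease to the length pseudometric $d_1$ of $g-df^2$. The CAT(0) four-point condition passes to this limit, and a length pseudometric has approximate midpoints. Hence the completed metric quotient is CAT(0) [BH99, II.1.11 and II.3.9]. ∎

## 4. Theorem B: Opening Angles

A colored complex with a nonobtuse chamber always carries one convex function for each color.

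**Definition 4.1 (Chamber coordinates).** Let $A$ be the Gram matrix of the inward unit normals of $\sigma$. Thus $A_{ii}=1$ and $A_{ij}=-\cos\theta_{ij}$. The cone over $\sigma$ is the orthant $\{y\ge0\}$ with the quadratic form $g_A=y^{\mathsf T}A^{-1}y$, where $y_i$ is the distance to the wall opposite the vertex of color $i$.

The coloring makes each $y_i$ a function on the cone over $K$. Define functions $\omega_i$ on this cone by $\omega=A^{-1}y$.

**Lemma 4.2 (Dual coordinates).** *If $\sigma$ has no obtuse dihedral angle, then each $\omega_i$ is convex on the cone over $K(\sigma)$.*

*Proof.* Let a local geodesic pass through an interior point of a cell $F$, and let $u$ and $v$ be its backward and forward tangent vectors there. I must show that $d\omega_i(u)+d\omega_i(v)\ge0$. The components of $u$ and $v$ along $E_F$ cancel. It therefore suffices to prove that $d\omega_i\ge0$ on $N_F$.

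Let $S$ be the set of colors missing from $F$. A vector in $N_F$ is orthogonal to the rays that span $F$, which means that $d\omega_j=0$ for $j\notin S$. It also satisfies $dy_j\ge0$ for $j\in S$.

Since $y=A\omega$, it follows that $d\omega_S=A_S^{-1}dy_S$, where $A_S$ is the principal submatrix indexed by $S$. A positive definite matrix with nonpositive off-diagonal entries has an entrywise nonnegative inverse. So $d\omega_S\ge0$. ∎

*Proof of Theorem B.* Let $A$ and $A'$ be the Gram matrices of $\sigma$ and $\sigma'$, and put $A_\tau=A+\tau(A'-A)$. Each $A_\tau$ is positive definite with nonpositive off-diagonal entries, and $A'-A$ is entrywise nonnegative. Differentiating the inverse gives
$$\frac{d}{d\tau}g_{A_\tau}=-\sum_{i,j}(A'-A)_{ij}\,d\omega_{i,\tau}\,d\omega_{j,\tau}.$$
By Lemma 4.2, this is a convex deformation of the cone over $K$. Apply Theorem 2.5. ∎

For buildings this gives a complete classification.

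**Corollary 4.3 (Buildings).** *Let $K$ be a finite spherical building with Coxeter matrix $(m_{ij})$, and let $\sigma$ be nonobtuse. Then $K(\sigma)$ is CAT(1) if and only if $\theta_{ij}\ge\pi/m_{ij}$ for all $i\ne j$.*

*Proof.* The link of a face missing the colors $i$ and $j$ contains a cycle of length $2m_{ij}\theta_{ij}$, so the condition is necessary. It is sufficient by Theorem B, since the building is CAT(1) with its standard metric. ∎

**Remark 4.4 (A critical angle).** Color the noncrossing partition link by rank. Give its chamber the angle $\theta\in[\pi/3,\pi/2]$ between consecutive walls, and right angles elsewhere. For $\theta=\pi/2$ the result is CAT(1) by Gromov's flag criterion. By Theorem B, the values of $\theta$ for which it is CAT(1) form an interval. The Brady–McCammond conjecture says that this interval contains $\pi/3$.

## 5. Filtrations and Modular Atoms

It is convenient to replace the orthoscheme complex by an unbounded version. Throughout, $P$ is a finite graded lattice with rank function $r$ and rank $N$.

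**Definition 5.1 (Filtrations).** A *filtration* is a nondecreasing, right-continuous function $x:\mathbb R\to P$ that equals $\hat0$ near $-\infty$ and $\hat1$ near $+\infty$. Its *heights* are the numbers $h_i=\min\{t: r(x_t)\ge i\}$ for $1\le i\le N$.

The filtrations with values in a given maximal chain form a cell $\{h_1\le\dots\le h_N\}$. Give it the form $\sum dh_i^2$, and call the resulting complex $X(P)$.

The height map $X(P)\to\mathbb R^N$ is an isometry on each cell and preserves lengths of paths. Hence the cells are isometrically embedded. There is also a natural isometry $X(P\times Q)\cong X(P)\times X(Q)$.

**Remark 5.2 (Equivalent conditions).** The space $X(P)$ is the product of a line and the cone over $\mathsf{Link}(P)$, the link of the long diagonal. The orthoscheme complex is the subset of $X(P)$ where all heights lie in $[0,1]$. Cutting off the heights at $0$ and $1$ is a 1-Lipschitz retraction onto this subset. Conversely, $X(P)$ is the tangent cone of the orthoscheme complex at the midpoint of the long diagonal. So the following are equivalent:

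- $P$ is CAT(0);
- $X(P)$ is CAT(0);
- $\mathsf{Link}(P)$ is CAT(1).

The link of an interval of $P$ is a join factor of the link of a simplex, so intervals of CAT(0) lattices are CAT(0).

**Definition 5.3 (Entry times).** For $z\ne\hat0$ let $u_z(x)=\min\{t: x_t\ge z\}$. On each cell $u_z$ is one of the heights, so it is piecewise affine and 1-Lipschitz. Note that $u_{z\vee z'}=\max(u_z,u_{z'})$.

**Lemma 5.4 (Modular atoms).** *If $P$ is CAT(0) and $a$ is a modular atom, then $u_a$ is convex.*

*Proof.* For a filtration $x$ and $s\ge0$, let $x^s$ be the filtration that equals $x_t$ for $t<u_a(x)-s$ and equals $x_t\vee a$ for all other $t$. Because $a$ is modular, $r(x^s_t)$ exceeds $r(x_t)$ by exactly one for $u_a(x)-s\le t<u_a(x)$, and it equals $r(x_t)$ elsewhere.

So, as $s$ increases, one height moves down at unit speed and the others stay fixed. The 1-Lipschitz function $u_a$ decreases at unit rate along this path. Hence $s\mapsto x^s$ is a geodesic ray.

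Let $o$ be the filtration with all heights zero, and let $b$ be the Busemann function of the ray $o^s$. For large $s$, the filtrations $x^s$ lie in a single cell whose chain begins $\hat0<a$. That cell contains the whole ray $o^s$, and inside it both rays run in the direction $-\partial/\partial h_1$.

The two rays are therefore asymptotic, and $b=h_1=u_a$ on that cell. Both $b$ and $u_a$ decrease at unit rate along $x^s$, so $b(x)=u_a(x)$. Busemann functions on CAT(0) spaces are convex. ∎

## 6. Theorem C: Truncations

The following construction is the principal truncation of matroid theory, stated for lattices that need not be semimodular.

**Definition 6.1 (Truncations).** Let $z$ be the join of a nonempty set of modular atoms. Define
$$r'(p)=\begin{cases}r(p)-1&\text{if }p\ge z,\\ r(p)&\text{otherwise,}\end{cases}\qquad c(p)=\begin{cases}p\vee z&\text{if }r(p\vee z)\le r(p)+1,\\ p&\text{otherwise.}\end{cases}$$
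The *truncation of $P$ at $z$* is the subposet $P'=c(P)$.

**Lemma 6.2 (Truncations are graded).** *The map $c$ is a closure operator with $r'\circ c=r'$, and $P'$ is a graded lattice with rank function $r'$. If $a$ is a modular atom of $P$, then $c(a)$ is either a modular atom of $P'$ or its minimum.*

*Proof.* Clearly $c(p)\ge p$, $c(c(p))=c(p)$ and $r'(c(p))=r'(p)$.

To see that $c$ preserves order, let $p\le q$ and suppose $c(p)\ne p$. Then $p\vee z$ covers $p$, so $p\vee z=p\vee a$ for one of the modular atoms $a$ that define $z$. Hence $q\vee z=q\vee a$ has rank at most $r(q)+1$, and $c(q)=q\vee z\ge c(p)$. Thus $c$ is a closure operator and its image is a lattice.

Next take $p<q$ in $P'$ and apply $c$ to a saturated chain of $P$ between them. Each step raises $r'$ by one, except for a step that passes from outside the interval $[z,\hat1]$ into it. The map $c$ collapses that step. So $r'$ is a rank function on $P'$.

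Finally, the join of $p$ and $c(a)$ in $P'$ is $c(p\vee a)$, and $r'(p\vee a)\le r'(p)+1$. Taking $p$ to be the minimum of $P'$ also shows that $c(a)$ has rank at most one. ∎

*Proof of Theorem C.* Let $P$ be CAT(0). If $z$ is an atom, then $P'$ is the interval $[z,\hat1]$ and Remark 5.2 applies. So assume that $r(z)\ge2$, in which case $c(\hat0)=\hat0$.

By Lemma 5.4, the function $u_z$ is a maximum of convex functions, and so it is convex. By Theorem A, the pseudometric $d'$ defined by $\sum dh_i^2-du_z^2$ has a CAT(0) completed quotient. It remains to identify this quotient.

On the cell of a chain $p_0<\dots<p_N$, the new form is
$$\sum_i\big(r'(p_i)-r'(p_{i-1})\big)\,dh_i^2 .$$
So $d'$-length is measured by the jump times of $t\mapsto r'(x_t)$, counted with multiplicity. It follows that the map $c:X(P)\to X(P')$ and the inclusion $X(P')\to X(P)$ both preserve lengths of piecewise linear paths, when $X(P)$ carries $d'$. Their composite on $X(P')$ is the identity.

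Given $x\in X(P)$ and $s\in\mathbb R$, consider the filtration that equals $x_t$ for $t<s$ and $c(x_t)$ for $t\ge s$. As $s$ varies, this is a piecewise linear path from $c(x)$ to $x$. The function $t\mapsto r'(x_t)$ does not change along it, so $d'(x,c(x))=0$. The metric quotient is therefore $X(P')$, which is complete. Thus $P'$ is CAT(0).

Every atom of a geometric lattice is modular, and every element is a join of atoms. So a CAT(0) geometric lattice can be truncated repeatedly, at arbitrary nonzero elements. Finite projective geometries are CAT(0) because their links are buildings, and the usual truncation is the case $z=\hat1$.

A cotransversal matroid on a set $E$ is the dual of a transversal matroid. It is represented by the images of the standard basis in $\mathbb R^E/\langle v_1,\dots,v_k\rangle$, where $v_j$ is supported on a subset $C_j$ and all of the nonzero entries are algebraically independent [Ox11].

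Divide by one vector at a time. By algebraic independence, the image of $v_j$ lies in the span of a flat exactly when that flat contains $C_j$. So the $j$th step either changes nothing or truncates at the flat spanned by $C_j$. The process starts from a Boolean lattice, whose space of filtrations is $\mathbb R^E$. ∎

**Example 6.3 (A geometric lattice that is not CAT(0)).** Some hypothesis on the matroid is necessary. In the graph $K_{2,3}$, the three paths joining the two trivalent vertices are flats of rank two, and their pairwise unions are flats of rank three. These six flats form a hexagon in the link, with sides of length $\arccos(1/\sqrt3)<\pi/3$.

At a flat of rank two, the two neighbors are distinct atoms of an interval of rank two. At a flat of rank three, they are the midpoints of disjoint edges in a $K_4$ whose edges have length $2\pi/3$. In both cases the angle is at least $\pi$. So the hexagon is a short closed geodesic.

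## 7. Theorem D: Noncrossing Hypergraphs

Fix a convex polygon with $n+1$ vertices. As in [Mc17], a *noncrossing hypergraph* is a collection of vertex sets of size at least two, called *hyperedges*, whose convex hulls pairwise meet in at most a vertex. Let $H$ be a noncrossing hypergraph that connects all of the vertices.

**Definition 7.1 (The lattice of a hypergraph).** Let $P_0=\prod_{e\in H}\mathsf{NCPart}(e)$. For $p\in P_0$, let $\pi(p)$ be the partition of all the vertices generated by the blocks of $p$. The hulls of these blocks meet only at vertices, so $\pi(p)$ is noncrossing.

Let $P(H)$ be the image of $\pi$. Let $\mathsf{Link}(H)$ be the subcomplex of the noncrossing partition link spanned by the proper elements of $P(H)$, with its own length metric.

When $H$ is a tree, $\mathsf{Link}(H)$ is an apartment. When $H$ triangulates the polygon, $P(H)$ is the lattice of flats of that graph, and $\mathsf{Link}(H)$ is homotopy equivalent to a wedge of $2^{n-1}$ spheres.

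**Definition 7.2 (Sides and faces).** A *side* is a pair of consecutive vertices of a hyperedge. It determines an atom of $P_0$. This atom is modular, because merging the blocks of two consecutive vertices creates no crossing.

A *face* is a bounded component of the complement of the union $U$ of the hulls. Each face is a convex polygon bounded by sides. List the faces as $F_1,\dots,F_k$.

**Definition 7.3 (Face cycles).** Let $V=H_1(U,\text{vertices};\mathbb R)$. This is the direct sum of one space $V_e$ for each hyperedge, and $V_e$ is spanned by the oriented chords of $e$.

For $p\in P_0$, let $V_p$ be the span of the chords that lie in blocks of $p$. Then $\dim V_p=r(p)$, and $V_{p\vee s}=V_p+\mathbb Rs$ for every side $s$.

Let $\zeta_j$ be the sum of the oriented sides of $F_j$, and put $Z_j=\langle\zeta_1,\dots,\zeta_j\rangle$. The $\zeta_j$ form a basis of $H_1(U;\mathbb R)$, which is the kernel of the boundary map $V\to\mathbb R^{n+1}$.

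The next lemma is where convex position is used. Example 6.3 shows that it has no analogue for general planar graphs.

**Lemma 7.4 (Faces separate).** *The cycle $\zeta_j$ lies in $V_p+Z_{j-1}$ if and only if every side of $F_j$ does.*

*Proof.* Removing $F_j$ from the polygon leaves one closed cap for each side of $F_j$, and distinct caps meet in at most a vertex. Each hyperedge and each of the other faces lies in exactly one cap.

Grouping the hyperedges by cap writes $V$ as a direct sum. Both $V_p$ and $Z_{j-1}$ are direct sums of their intersections with the summands. The components of $\zeta_j$ in this decomposition are the sides of $F_j$, and the lemma follows. ∎

**Proposition 7.5 (Hypergraphs are truncations).** *The poset $P(H)$ is obtained from $P_0$ by $k$ truncations at joins of modular atoms. Its rank function is that of the noncrossing partition lattice.*

*Proof.* Let $P_j$ be the truncation of $P_{j-1}$ at the join of the images of the sides of $F_j$. Let $c_j:P_0\to P_j$ be the composite closure operator, and let $r_j(p)$ be the rank of $c_j(p)$ in $P_j$. I claim that
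$$r_j(p)=\dim\big((V_p+Z_j)/Z_j\big).$$

This is clear for $j=0$. Assume it for $j-1$. No side lies in $Z_{j-1}$, because a side has nonzero boundary. So the images of the sides in $P_{j-1}$ are modular atoms by Lemma 6.2, and the next truncation is defined.

For a side $s$, the inequality $c_{j-1}(s)\le c_{j-1}(p)$ holds exactly when $r_{j-1}(p\vee s)=r_{j-1}(p)$. By the inductive hypothesis, this happens exactly when $s\in V_p+Z_{j-1}$. By Lemma 7.4, the $j$th truncation therefore lowers the rank of $p$ exactly when $\zeta_j\in V_p+Z_{j-1}$. This proves the claim.

For $j=k$, the claim says that $r_k(p)$ is the rank of the partition $\pi(p)$. Since $P_k$ is graded, $c_k(p)$ is the largest $q\ge p$ with $r_k(q)=r_k(p)$. Equivalently, it is the largest $q\ge p$ with $\pi(q)=\pi(p)$.

That element is the tuple of restrictions of $\pi(p)$ to the hyperedges. So $\pi$ and restriction are mutually inverse, order-preserving maps between $P_k$ and $P(H)$. ∎

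*Proof of Theorem D.* If every $\mathsf{NCPart}(e)$ is CAT(0), then so is their product $P_0$. By Proposition 7.5 and Theorem C, so is $P(H)$. The two rank functions agree, so the link of $P(H)$ is $\mathsf{Link}(H)$ with its given metric, and this link is CAT(1).

Conversely, each $\mathsf{NCPart}(e)$ is an interval of $P(H)$, so it is CAT(0) whenever $P(H)$ is.

The last assertion follows because the noncrossing partition links on at most seven vertices are CAT(1) [BM10, HKS16, Je23]. ∎

**Corollary 7.6 (Minimal counterexamples).** *Suppose the Brady–McCammond conjecture fails, and take the smallest polygon for which it does. Then the noncrossing partition link of that polygon has a short closed geodesic. No such geodesic lies in $\mathsf{Link}(H)$, or in its image under the Kreweras map, for any $H$ with more than one hyperedge.*

*Proof.* Proper intervals are products of smaller noncrossing partition lattices, so the link is locally CAT(1). By fact 2 it has a short closed geodesic.

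A closed geodesic that lies in a subcomplex is a closed geodesic of that subcomplex. If $H$ has more than one hyperedge, then every hyperedge is smaller than the polygon, so $\mathsf{Link}(H)$ is CAT(1) by Theorem D. The Kreweras map induces an isometry of the link, so the same holds for the image. ∎

To prove the conjecture, one must still exclude short geodesics that no such hypergraph carries. Theorem 2.5 does not do this directly, since it needs a CAT(0) metric to start from, and I do not know one that deforms convexly to the full noncrossing partition complex.
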